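# Shape equivalence versus CE equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferry asked whether $UV^1$ compacta of the same shape can always be joined by a chain of cell-like maps. We show that the answer is affirmative for finite-dimensional compacta and negative in general.

- Two finite-dimensional $UV^1$ continua have the same shape if and only if both are cell-like images of a single finite-dimensional compactum. The same holds for continua with profinite fundamental pro-group.
- For each odd $n\ge3$ there is a continuum of the shape of $S^n$ that cannot be joined to $S^n$ by cell-like maps, nor even by maps with rationally acyclic point-inverses.

**Contents**

1. Introduction
   - A. Motivations
   - B. Basic notions
   - C. Finite dimension versus infinite
   - D. Comparison with literature
   - E. Synopsis
2. Diagrams over finite posets
3. Inverse sequences and path spaces
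4. The common resolution
5. An infinite-dimensional example

## 1. Introduction

The shape of a compactum is defined through its polyhedral approximations, and a shape equivalence need not come from a map. This paper asks when equality of shapes can nevertheless be exhibited by maps whose point-inverses have trivial shape.

### A. Motivations

A cell-like map between finite-dimensional compacta is a shape equivalence ([Sh]; see also [Me, Theorem 3.15(e)]). In the opposite direction, Ferry proved that homotopy equivalent compacta are joined by a chain of cell-like maps [F1]. He also showed that shape equivalence is not enough: a circle together with a ray spiralling onto it cannot be so joined to a circle [F2].

That obstruction comes from the infinite fundamental group of the circle. This leads to the following question, which goes back to Ferry (see [F2], [F4] and the problem list [We]).

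**Problem.** *Are $UV^1$ compacta of the same shape necessarily joined by a chain of cell-like maps?*

### B. Basic notions

A *compactum* is a compact metrizable space, and a *continuum* is a nonempty connected compactum. A compactum is *cell-like* if it has the shape of a point, and a map is *cell-like* if all its point-inverses are. Compacta $X$ and $Y$ are *CE equivalent* if there is a finite chain of compacta from $X$ to $Y$ in which adjacent terms are related by a cell-like map, in either direction.

Let a continuum $X$ be the limit of an inverse sequence of compact connected polyhedra $P_i$. It is $UV^1$ if for each $i$ there is a $j>i$ such that $\pi_1(P_j)\to\pi_1(P_i)$ is trivial. If we only require a finite image, we say that $X$ has *profinite fundamental pro-group*. Both properties depend only on the shape of $X$.

We use two basic facts of shape theory (see [MS] and [Me, §2]).

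1. Two compacta have the same shape if and only if their inverse sequences of polyhedra are isomorphic in pro-homotopy.
2. A map from an inverse limit of compacta to a polyhedron factors up to homotopy through one of the terms. In particular, if the terms are nonempty and infinitely many bonding maps are null-homotopic, the limit is cell-like.

### C. Finite dimension versus infinite

**Theorem 1.1.** *Let $X$ and $Y$ be continua of dimension at most $d$, where $d\ge3$, and suppose that $X$ has profinite fundamental pro-group. Then $X$ and $Y$ have the same shape if and only if there are a compactum $Z$ of dimension at most $3d+2$ and cell-like maps*
$$X\longleftarrow Z\longrightarrow Y.$$

For instance, every finite-dimensional compactum of the shape of $S^n$, $n\ge2$, is CE equivalent to $S^n$. Ferry's spiral shows that the hypothesis on the fundamental pro-group cannot be omitted. Neither can the hypothesis on dimension.

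**Theorem 1.2.** *For each even $m\ge2$ there is a continuum of the shape of $S^{m+1}$ that is not CE equivalent to $S^{m+1}$. Moreover, the two are not joined by any finite chain of surjections between compacta whose point-inverses have the rational Čech cohomology of a point.*

The Problem is also posed with hereditary shape equivalences in place of cell-like maps. Every such equivalence is cell-like, and the converse holds for maps between finite-dimensional compacta. So the two theorems answer that version as well.

### D. Comparison with literature

The closest earlier result is Ferry's theorem that continua of the same shape with profinite fundamental pro-group are $UV^k$-equivalent for every finite $k$ [F4]. There the point-inverses are only required to be $k$-connected in the sense of shape, and the chain depends on $k$. Hastings proved that a strong shape equivalence becomes a CE equivalence after suspension [Ha]. Further results and counterexamples in the non-simply-connected case are due to Daverman and Venema [DV] and to Mrozik [Mr]. To my knowledge, the Problem has remained open both with and without a bound on dimension.

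We work with polyhedral approximations, as does Melikhov's *Steenrod homotopy* [Me]. Inverse sequences are first improved by attaching cells, with the help of the Mittag-Leffler condition, as in [Me, Proposition 3.5]. The compactum $Z$ is then built level by level from products indexed by stars of simplices; compare the proof of [Me, Theorem 3.15(d)]. The proof of Theorem 1.2 resembles that of the Barratt–Milnor theorem in [Me, Theorem 1.1]: one compact null-homology would have to contain finite configurations of unbounded complexity.

The idea of approximating a path fibration by a compact space, using the finite skeleta of a loop space, is Ferry's [F3], [F4]. Repeating such an approximation naively costs a degree of connectivity each time. The new point in Theorem 1.1 is a condition on squares, (i) of §4, which allows infinitely many repetitions without loss. The invariant used in §5 is a variant of the one in [F2] and of the $UV^m$ groups (see [Ve]). What is new there is the use of nilpotence of cohomology classes.

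### E. Synopsis

§2 collects facts on homotopy colimits. In §3 a shape equivalence is encoded by a sequence of diagrams of path spaces. In §4 these are replaced by diagrams of finite complexes, and Theorem 1.1 is proved. §5 proves Theorem 1.2 and is independent of §§2–4.

## 2. Diagrams over finite posets

**Connectivity.** Let $k\ge1$. A map is *$k$-connected* if all its homotopy fibers are nonempty and $(k-1)$-connected.

Following [Go], a commutative square is *$k$-cartesian* if the map from its initial corner to the homotopy pullback of the other three is $k$-connected. Equivalently, the induced maps between the homotopy fibers of two parallel sides are $k$-connected for all base points. Either pair of sides may be used. A square is *homotopy cartesian* if it is $k$-cartesian for all $k$.

A space has *finite type* if for every $k$ it receives a $k$-connected map from a finite CW complex. The empty space is included.

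**Diagrams.** A *diagram* on a finite poset $P$ is a covariant functor from $P$ to spaces. It is *locally constant* if all its structure maps are weak equivalences. A map of diagrams $F\to G$ is *$k$-connected* if each $F(p)\to G(p)$ is. It is *$k$-cartesian*, or *homotopy cartesian*, if all its naturality squares are.

The following facts are standard.

**Lemma 2.1.**

(a) *The $k$-connected maps are closed under composition, homotopy base change and homotopy colimits. If $gf$ is $k$-connected and $g$ is $(k+1)$-connected, then $f$ is $k$-connected. A $(k+1)$-connected map between diagrams of the form $\bullet\to\bullet\leftarrow\bullet$ induces a $k$-connected map of homotopy pullbacks.*

(b) (Puppe [Pu]; see also [Re]) *If $F\to G$ is homotopy cartesian, then for each $p$ the square*
$$\begin{array}{ccc}F(p)&\to&\operatorname{hocolim}F\\ \downarrow&&\downarrow\\ G(p)&\to&\operatorname{hocolim}G\end{array}$$
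*is homotopy cartesian.*

(c) *A homotopy colimit of spaces of finite type over a finite poset has finite type. If the target and all homotopy fibers of a map have finite type, then so does the source.*

(d) (Serre; see also [Wa]) *A connected space of finite type with finite $\pi_1$ has finitely generated homotopy groups. If a pointed space has finite $\pi_1$ and finitely generated higher homotopy groups, then its loop space has finite type.*

**Corollary 2.2.** *Let $G$ be a diagram of subspaces of $T$ such that $\operatorname{hocolim}G\to T$ is a weak equivalence. Let $\Pi\to T$ be a fibration with $\Pi$ contractible, and let $F(p)$ be the preimage of $G(p)$. Then $\operatorname{hocolim}F$ is weakly contractible.*

*Proof.* The map $F\to G$ is homotopy cartesian. By Lemma 2.1(b), $\operatorname{hocolim}F\to\Pi$ induces weak equivalences of homotopy fibers over $T$. Hence it is a weak equivalence. ∎

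The next lemma will restore the connectivity lost at each step of our construction.

**Lemma 2.3.** *Let $F\to G$ be a $k$-cartesian map of diagrams whose homotopy colimits are weakly contractible. Then $F\to G$ is $k$-connected.*

*Proof.* Take the functorial Moore–Postnikov factorization $F\to F'\to G$, obtained by attaching cells of dimensions greater than $k$. Thus $F\to F'$ is $k$-connected, and the homotopy fibers of each $F'(p)\to G(p)$ have no homotopy groups in degrees $\ge k$.

These fibers are the $(k-1)$st Postnikov sections of the homotopy fibers of $F(p)\to G(p)$. A $k$-connected map induces a weak equivalence of $(k-1)$st Postnikov sections. So $F'\to G$ is homotopy cartesian.

By Lemma 2.1(b), the homotopy fibers of $F'(p)\to G(p)$ are weakly equivalent to $\operatorname{hocolim}F'$. This space is $k$-connected, since it receives a $k$-connected map from the weakly contractible $\operatorname{hocolim}F$. Hence both $F\to F'$ and $F'\to G$ are $k$-connected. ∎

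**Free diagrams.** A *free diagram* on $P$ is a CW complex $D$ whose open cells are labelled by elements of $P$ so that, for every $p$, the cells with labels $\le p$ form a subcomplex $D(p)$. The complex $D$ is the colimit of the diagram $p\mapsto D(p)$.

If $D$ is free on $P\times Q$, we write
$$D(p,\bullet)=\bigcup_q D(p,q),\qquad D(\bullet,q)=\bigcup_p D(p,q).$$
These are free diagrams on $Q$ and on $P$, respectively.

**Lemma 2.4.**

(a) *For a free diagram $D$, the map $\operatorname{hocolim}_pD(p)\to D$ is a weak equivalence.*

(b) *Every diagram $E$ receives an objectwise weak equivalence from a free diagram. If the values of $E$ have finite type, then for each $k$ it receives a $k$-connected map from a finite free diagram of dimension at most $k$.*

(c) *If $D$ is free of dimension at most $d$, and the values of $T$ are nonempty and $(d-1)$-connected, then there is a map $D\to T$.*

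*Proof.* (a) A cell labelled $p$ contributes to the homotopy colimit its product with the nerve of $\{q\mid q\ge p\}$. This nerve is a cone. Apply the gluing lemma over successive skeleta.

(b) Treat the elements of $P$ in an order that extends the partial order. When $p$ is reached, the cells with labels $<p$ form a complex $K$ with a map $K\to E(p)$. For the first assertion, take a relative CW approximation of this map and label the new cells by $p$.

For the second assertion, $K$ is finite of dimension at most $k$. Choose a $k$-connected map $L\to E(p)$ with $L$ finite. The map from $K$ lifts up to homotopy to a cellular map $K\to L$, and so extends over the mapping cylinder $M$ of this lift. Let $D(p)$ be the $k$-skeleton of $M$.

(c) Proceed by skeleta, extending over each cell labelled $p$ with values in $T(p)$. ∎

**Stars.** Let $R$ be a triangulated compact polyhedron. Denote by $\mathcal U(R)$ the poset of the open stars $U_\sigma$ of its simplices, ordered by inclusion. Thus $U_\tau\subset U_\sigma$ exactly when $\sigma$ is a face of $\tau$. If $x$ lies in the interior of $\sigma$, we put $U_x=U_\sigma$.

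The star $U=U_\sigma$ contains the closed dual cone $S(U)$ of $\sigma$, and both sets are contractible. The dual cones form a free diagram $S$ on $\mathcal U(R)$, whose underlying complex is the barycentric subdivision of $R$. By Lemma 2.4(a), the map $\operatorname{hocolim}_UU\to R$ is therefore a weak equivalence.

## 3. Inverse sequences and path spaces

In this section and the next, $X$, $Y$ and $d$ are as in Theorem 1.1, and $X$ and $Y$ have the same shape.

**Proposition 3.1.** *There are compact connected polyhedra $R_0,R_1,\dots$ of dimension at most $d$, PL maps $b_n\colon R_{n+2}\to R_n$ and maps $g_n\colon R_{n+1}\to R_n$ such that:*

(a) *with the $b_n$ as bonding maps, $X=\varprojlim R_{2i}$ and $Y=\varprojlim R_{2i+1}$;*

(b) *$g_ng_{n+1}$ is homotopic to $b_n$;*

(c) *each $\pi_1(R_n)$ is finite, and each $g_n$ has finite cokernel on $\pi_2$.*

*Proof.* By Freudenthal's theorem, $X$ is the limit of compact connected polyhedra $P_i$ of dimension at most $d$ and PL maps.

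Suppose that we attach finitely many cells to each $P_{i+1}$ so that the bonding map extends to $P_{i+1}^+\to P_i$. Then the $P_i^+$ form an inverse sequence with the same limit. Using simplicial mapping cones and relative simplicial approximation, we may keep everything PL. We perform this operation twice.

First pass to a subsequence in which each $\pi_1(P_{i+1})\to\pi_1(P_i)$ has finite image. Its kernel has finite index, so is finitely generated. Killing these kernels by 2-cells, we may assume that all $\pi_1(P_i)$ are finite.

Now the groups $\pi_2(P_i)$ are finitely generated. The vector spaces $\pi_2(P_i)\otimes\mathbb Q$ are finite-dimensional and hence satisfy the Mittag-Leffler condition. Pass to a subsequence in which the images of $\pi_2(P_{i+1})$ and $\pi_2(P_{i+2})$ in $\pi_2(P_i)$ have the same rank. Kill the kernel of $\pi_2(P_{i+1})\to\pi_2(P_i)$ by 3-cells. Then $\pi_2(P_{i+1}^+)$ is identified with the first of these two images, so $\pi_2(P_{i+2}^+)\to\pi_2(P_{i+1}^+)$ has finite cokernel. Since $d\ge3$, the bound on dimension is preserved.

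Do the same for $Y$. The two sequences are isomorphic in pro-homotopy, so suitable subsequences can be interleaved as in (a) and (b). Each $b_n$ has finite cokernel on $\pi_2$, and by (b) so does $g_n$. ∎

**Carriers.** Triangulate the $R_n$ successively so that $b_n$ takes each open simplex into an open simplex. Put $\mathcal U_n=\mathcal U(R_n)$. The formula $c(U_x)=U_{b_n(x)}$ defines an order-preserving map $c\colon\mathcal U_{n+2}\to\mathcal U_n$, and $b_n(U)\subset cU$.

**Path diagrams.** Define a diagram on $\mathcal U_n\times\mathcal U_{n+1}$ by
$$\Gamma_n(U,V)=\{(y,\lambda)\mid y\in V,\ \lambda\text{ is a path in }R_n\text{ from }g_n(y)\text{ to a point of }U\}.$$

**Lemma 3.2.**

(a) *$\Gamma_n$ is locally constant, and its values are nonempty and of finite type.*

(b) *For each $V\in\mathcal U_{n+1}$, the space $\operatorname{hocolim}_U\Gamma_n(U,V)$ is weakly contractible.*

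(c) *There are maps $\theta\colon\Gamma_{n+1}(V,U)\to\Gamma_n(cU,V)$, natural in $V\in\mathcal U_{n+1}$ and $U\in\mathcal U_{n+2}$, all of whose homotopy fibers have finite type.*

*Proof.* (a) The space $\Gamma_n(U,V)$ is the part over the contractible set $U\times V$ of a fibration over $R_n\times R_{n+1}$ with fiber $\Omega R_n$. Apply Lemma 2.1(d).

(b) The space of all $(y,\lambda)$ with $y\in V$ and $\lambda(0)=g_n(y)$ is contractible. It fibers over $R_n$ by the endpoint of $\lambda$. Apply Corollary 2.2.

(c) Fix a homotopy from $g_ng_{n+1}$ to $b_n$, and let $h_x$ be the track of $x\in R_{n+2}$. If $\mu$ is a path from $g_{n+1}(x)$ to $y$, and $\bar\mu$ is its reverse, put
$$\theta(x,\mu)=\big(y,\ (g_n\bar\mu)\cdot h_x\big).$$
Up to homotopy equivalences of its source and target, $\theta$ is $\Omega g_n$. So each of its homotopy fibers is either empty or equivalent to $\Omega F$, where $F$ is a homotopy fiber of $g_n$. By Proposition 3.1(c) and the homotopy exact sequence, $\pi_1(F)$ is finite and the higher homotopy groups of $F$ are finitely generated. Apply Lemma 2.1(d). ∎

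## 4. The common resolution

**Admissible diagrams.** A diagram $E$ on $\mathcal U_n\times\mathcal U_{n+1}$, together with a map $E\to\Gamma_n$, is *admissible* if:

(i) for all $U\subset U'$ and $V\subset V'$ the square
$$\begin{array}{ccc}E(U,V)&\to&E(U,V')\\ \downarrow&&\downarrow\\ E(U',V)&\to&E(U',V')\end{array}$$
is $d$-cartesian;

(ii) the structure maps in the second variable, $E(U,V)\to E(U,V')$, are $d$-connected;

(iii) $E\to\Gamma_n$ is $d$-connected.

For example, $\Gamma_n$ itself is admissible.

**Lemma 4.1.** *If $E$ is admissible and its values have finite type, then there is a finite free diagram $D$ of dimension at most $d+2$ with a map $D\to E$ such that the composition $D\to E\to\Gamma_n$ makes $D$ admissible.*

*Proof.* By Lemma 2.4(b), we can choose $D\to E$ to be $(d+2)$-connected. Conditions (ii) and (iii) then follow from Lemma 2.1(a).

Let $Q_D$ and $Q_E$ be the homotopy pullbacks associated with a square as in (i). The map $Q_D\to Q_E$ is $(d+1)$-connected, and the composition $D(U,V)\to E(U,V)\to Q_E$ is $d$-connected. Hence $D(U,V)\to Q_D$ is $d$-connected. ∎

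**Theorem 4.2.** *There are admissible finite free diagrams $D_n$ on $\mathcal U_n\times\mathcal U_{n+1}$, of dimension at most $d+2$, and continuous maps $f_n\colon D_{n+1}\to D_n$, such that for all $V\in\mathcal U_{n+1}$ and $U\in\mathcal U_{n+2}$:*

(a) *$f_n$ takes $D_{n+1}(V,U)$ into $D_n(cU,V)$;*

(b) *the restriction $f_n\colon D_{n+1}(\bullet,U)\to D_n(cU,\bullet)$ is null-homotopic.*

*Proof.* Obtain $D_0$ by applying Lemma 4.1 to $\Gamma_0$. Suppose that $D_n$ has been constructed. Below, $V$ ranges over $\mathcal U_{n+1}$ and $U$ over $\mathcal U_{n+2}$. Write $D'(V,U)=D_n(cU,V)$.

*Step 1: passing to the next path diagram.* Let $W(V,U)$ be the homotopy pullback of
$$D_n(cU,V)\longrightarrow\Gamma_n(cU,V)\overset{\theta}{\longleftarrow}\Gamma_{n+1}(V,U).$$
By Lemma 2.4(b) we may replace $W$ by a weakly equivalent free diagram, keeping the maps $W\to D'$ and $W\to\Gamma_{n+1}$.

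The homotopy fibers of $W\to D'$ are homotopy fibers of $\theta$. Since both path diagrams are locally constant, $W\to D'$ is homotopy cartesian. By Lemmas 3.2(c) and 2.1(c), the values of $W$ have finite type. The map $W\to\Gamma_{n+1}$ is $d$-connected, being a homotopy base change of the map in (iii) for $D_n$.

Put $T(U)=W(\bullet,U)$. By Lemma 2.4(a), this is weakly equivalent to $\operatorname{hocolim}_VW(V,U)$, so it has finite type. That homotopy colimit has a $d$-connected map to the weakly contractible space $\operatorname{hocolim}_V\Gamma_{n+1}(V,U)$. Hence $T(U)$ is nonempty and $(d-1)$-connected.

*Step 2: making the homotopy colimits over $V$ contractible.* Let $S$ be the diagram of dual cones of $R_{n+2}$. It has dimension at most $d$, so Lemma 2.4(c) gives a map $s\colon S\to T$. Let
$$\Pi(U)=\{(z,\lambda)\mid z\in S(U),\ \lambda\text{ is a path in }T(U)\text{ starting at }s(z)\}.$$
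This space is contractible, and it fibers over $T(U)$ by the endpoint of $\lambda$. Let $E(V,U)\subset\Pi(U)$ be the preimage of $W(V,U)$. We obtain a diagram $E$ with maps $E\to W\to\Gamma_{n+1}$.

The fibers of $E(V,U)\to W(V,U)$ are equivalent to $\Omega T(U)$, and $T(U)$ is simply connected of finite type. So the values of $E$ have finite type by Lemma 2.1(c),(d). By Corollary 2.2,
$$\operatorname{hocolim}_VE(V,U)\ \text{ is weakly contractible for every }U.\tag{$*$}$$

*Step 3: $E$ is admissible.* Fix $V\subset V'$ and consider
$$\begin{array}{ccccc}E(V,U)&\to&W(V,U)&\to&D'(V,U)\\ \downarrow&&\downarrow&&\downarrow\\ E(V',U)&\to&W(V',U)&\to&D'(V',U).\end{array}$$
The left square is homotopy cartesian by the definition of $E$, and the right one by Step 1. Thus every homotopy fiber of the left vertical map is identified with a homotopy fiber of the right one. The identification is compatible with enlarging $U$. This has two consequences.

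First, by (ii) for $D_n$, the maps $E(V,U)\to E(V',U)$ are $d$-connected. Since $\Gamma_{n+1}$ is locally constant, $E(-,U)\to\Gamma_{n+1}(-,U)$ is a $d$-cartesian map of diagrams on $\mathcal U_{n+1}$. Both homotopy colimits are weakly contractible, by $(*)$ and Lemma 3.2(b). So this map is $d$-connected by Lemma 2.3, which is (iii) for $E$.

Second, by (i) for $D_n$, an inclusion $U\subset U'$ induces $d$-connected maps of the homotopy fibers above. This is (i) for $E$. In other words, $E(-,U)\to E(-,U')$ is a $d$-cartesian map of diagrams on $\mathcal U_{n+1}$. By $(*)$ and Lemma 2.3 it is $d$-connected. As $U$ is the second variable of $E$, this is (ii) for $E$.

*Step 4: returning to a finite diagram.* Let $D_{n+1}\to E$ be given by Lemma 4.1. The natural compositions
$$D_{n+1}(V,U)\to E(V,U)\to W(V,U)\to D_n(cU,V)$$
combine into a map $f_n\colon D_{n+1}\to D_n$ satisfying (a). For fixed $U$, its restriction factors as
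$$D_{n+1}(\bullet,U)\to\Pi(U)\to T(U)\to D_n(cU,\bullet).$$
Since $\Pi(U)$ is contractible, (b) follows. ∎

**Remark.** Step 2 by itself shows only that $E\to W$ is $(d-1)$-connected. Condition (i) passes through that step unchanged. It restores (ii), and (ii) restores (iii) at the following stage.

*Proof of Theorem 1.1.* The "if" part holds because cell-like maps between finite-dimensional compacta are shape equivalences [Sh].

For the converse, take the $D_n$ and $f_n$ of Theorem 4.2 and put
$$Z_n=\{(x,y,z)\in R_n\times R_{n+1}\times D_n\mid z\in D_n(U_x,U_y)\}.$$
This is the finite union of the sets $\sigma\times\tau\times D_n(U_\sigma,U_\tau)$, where $\sigma$ and $\tau$ are closed simplices. So $Z_n$ is a compactum of dimension at most $3d+2$. By Theorem 4.2(a), the formula
$$(y,x,z)\longmapsto\big(b_n(x),\,y,\,f_n(z)\big)$$
defines a map $Z_{n+1}\to Z_n$. Let $Z=\varprojlim Z_n$. Then $\dim Z\le3d+2$.

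A point of $Z$ is a sequence of triples $(x_n,x_{n+1},z_n)\in Z_n$, in which $b_n(x_{n+2})=x_n$. The $x_n$ with even indices define a map $Z\to X$, and those with odd indices define a map $Z\to Y$. We show that the first map is cell-like. The proof for the second differs only in parity.

Fix a point $(x_0,x_2,\dots)$ of $X$. Its preimage is $\varprojlim\Phi_n$, where $\Phi_n\subset Z_n$ consists of the points with the prescribed coordinate of even index. Each $\Phi_n$ is compact, and it is nonempty by (iii). Let $n$ be even and put $U=U_{x_{n+2}}$, so that $cU=U_{x_n}$. Projection onto the last coordinate gives a commutative square
$$\begin{array}{ccc}\Phi_{n+1}&\longrightarrow&\Phi_n\\ \downarrow&&\downarrow\\ D_{n+1}(\bullet,U)&\overset{f_n}{\longrightarrow}&D_n(cU,\bullet).\end{array}$$

The right vertical map is a homotopy equivalence. Indeed, let $e$ be an open $j$-cell of $D_n(cU,\bullet)$ whose second label is $U_\tau$. Its preimage is $\tau\times e$, because $U_y\supset U_\tau$ exactly when $y\in\tau$. Thus the attachment of $e$ is covered by the attachment of $\tau\times I^j$ along $\tau\times\partial I^j$, and the gluing lemma applies.

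By Theorem 4.2(b), $\Phi_{n+1}\to\Phi_n$ is therefore null-homotopic for every even $n$. Hence $\varprojlim\Phi_n$ is cell-like. ∎

## 5. An infinite-dimensional example

In this section $H^*$ is Čech cohomology with rational coefficients. Every class on a compactum is induced from a compact polyhedron. Consequently *every class of positive degree on a compactum is nilpotent*.

Call a compactum *acyclic* if it has the cohomology of a point. A *Vietoris map* is a surjection between compacta with acyclic point-inverses. Cell-like maps are Vietoris maps. By the Vietoris–Begle theorem, a Vietoris map induces an isomorphism on $H^*$. Vietoris maps are closed under pullback and, by the same theorem, under composition.

**Property (N).** A compactum $X$ has *property (N)* if the following holds. Whenever a map $f\colon B\to X$ from a nonempty compactum is zero on reduced cohomology, there is a Vietoris map $B'\to B$ such that the composition $B'\to X$ factors through an acyclic compactum.

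Fix an even $m\ge2$. Let $\Sigma=S^{m+1}$, with base point $o$.

**Lemma 5.1.**

(a) *If $p\colon X\to Y$ is a Vietoris map, then $X$ has property (N) if and only if $Y$ does.*

(b) *$\Sigma$ has property (N).*

*Proof.* (a) Suppose that $Y$ has (N), and let $f\colon B\to X$ be zero on reduced cohomology. Applying (N) to $pf$ gives a Vietoris map $B'\to B$ and a factorization $B'\to C\to Y$ with $C$ acyclic. Then $B'\to X$ factors through $C\times_YX$. This compactum is acyclic, since it has a Vietoris map onto $C$.

Suppose that $X$ has (N), and let $f\colon B\to Y$ be zero on reduced cohomology. Since $p^*$ is onto, the projection $B\times_YX\to X$ is also zero on reduced cohomology. Apply (N) to it, and compose with $p$ and with the Vietoris map $B\times_YX\to B$.

(b) Let $f\colon B\to\Sigma$ be zero on reduced cohomology. By continuity, $f$ is homotopic to a composition $B\to L\to\Sigma$, where $L$ is a finite complex and $L\to\Sigma$ is zero on $H_{m+1}(\,\cdot\,;\mathbb Q)$. After attaching cells of dimensions 1 and 2, we may assume that $L$ is simply connected.

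Let $H_k(L;\mathbb Q)$ be the lowest nonzero reduced homology group. By the rational Hurewicz theorem it has a basis represented by maps $S^k\to L$. Their images in $\pi_k(\Sigma)$ have finite order. For $k=m+1$ this holds because they have degree zero. For other $k$ the group $\pi_k(\Sigma)$ is finite by Serre's theorem, since $m+1$ is odd.

Attach $(k+1)$-cells along suitable nonzero multiples of these maps, and extend the map to $\Sigma$ over them. This kills $H_k(L;\mathbb Q)$ and changes no other rational homology group. After finitely many steps $L$ is acyclic. Then $f$ extends over the mapping cylinder of $B\to L$, which is an acyclic compactum. ∎

**Example 5.2 (a sphere with winding cones).** Let $A_n=(S^m)^n$. Choose a map $(S^m\times I,\,S^m\times\partial I)\to(\Sigma,o)$ of degree one. Compose it with each of the $n$ projections $A_n\to S^m$, and concatenate the resulting homotopies. This gives a map
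$$h_n\colon\big(A_n\times[0,1],\,A_n\times\{0,1\}\big)\to(\Sigma,o).$$
Let $\omega$ generate $H^{m+1}(\Sigma,o)$. Then
$$h_n^*\omega=\delta(0,a_n),$$
where $\delta$ is the coboundary map of the pair, and $a_n\in H^m(A_n)$ is the sum of the $n$ pullbacks of a generator of $H^m(S^m)$. Since $m$ is even, $a_n^n$ is $n!$ times the product of these pullbacks. In particular, $a_n^n\ne0$.

Let $K_n$ be the cone $A_n\times[0,2]/A_n\times\{2\}$. Extend $h_n$ over it by sending $A_n\times[1,2]$ to $o$. Let $K$ be the union of the $K_n$ with their vertices identified to a point $v$, metrized so that the diameters of the $K_n$ tend to zero. Define
$$X=\big(\Sigma\times\{v\}\big)\cup\bigcup_{n\ge1}\{(h_n(z),z)\mid z\in K_n\}\ \subset\ \Sigma\times K.$$
This is a continuum. We identify each $K_n$ with its copy in $X$.

The space $X$ is the inverse limit of the polyhedra $\Sigma\vee K_1\vee\dots\vee K_n$, where each bonding map retracts the last cone into $\Sigma$ by means of $h_n$. These retractions are homotopy equivalences. Hence the projection $\varphi\colon X\to\Sigma$ is a shape equivalence.

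**Proposition 5.3.** *The continuum $X$ does not have property (N).*

*Proof.* Let $B\subset X$ consist of the bases $A_n\times\{0\}$ of all the cones and their limit point $(o,v)$. The map $\varphi$ is constant on $B$, so the inclusion $B\subset X$ is zero on reduced cohomology.

Suppose that there is a Vietoris map $B'\to B$ such that $B'\to X$ factors through a map $\psi\colon C\to X$ with $C$ acyclic. Put $C_0=(\varphi\psi)^{-1}(o)$. Since $C$ is acyclic, there is a class $\xi\in H^m(C_0)$ with
$$\delta\xi=(\varphi\psi)^*\omega\in H^{m+1}(C,C_0).$$
As $C_0$ is compact, $\xi^N=0$ for some $N\ge1$.

Let $n=2N$ and consider the compacta
$$M=\psi^{-1}(A_n\times[0,1]),\qquad M_0=\psi^{-1}(A_n\times\{0\}),\qquad M_1=\psi^{-1}(A_n\times\{1\}).$$
Both $M_0$ and $M_1$ lie in $C_0$. Let $a\in H^m(M)$ be the pullback of $a_n$. By naturality, in $H^{m+1}(M,M_0\cup M_1)$ we have
$$\delta\big(\xi|_{M_0},\,\xi|_{M_1}\big)=\psi^*h_n^*\omega=\delta\big(0,\,a|_{M_1}\big).$$
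By exactness there is an $\eta\in H^m(M)$ such that $\eta|_{M_0}=\xi|_{M_0}$ and $(\eta+a)|_{M_1}=\xi|_{M_1}$. In particular, $(\eta+a)^N$ vanishes on $M_1$.

The set $A_n\times[0,1)$ is open in $X$. Let $M'$ be the preimage of its complement under $\psi$. Then $M'$ is compact, $C=M\cup M'$ and $M\cap M'=M_1$. Since $C$ is acyclic, the Mayer–Vietoris sequence shows that $H^j(M)\to H^j(M_1)$ is injective for $j>0$. Hence $(\eta+a)^N=0$ on all of $M$.

On $M_0$ we now have both $\xi^N=0$ and $(\xi+a)^N=0$. These classes have even degree, so they commute. The binomial formula gives
$$a^{2N}=\big((\xi+a)-\xi\big)^{2N}=0\quad\text{on }M_0.$$

On the other hand, let $A'\subset B'$ be the preimage of $A_n\times\{0\}$. The Vietoris map $A'\to A_n$ factors through $M_0$, so $H^*(A_n)\to H^*(M_0)$ is injective. It follows that $a_n^n=0$, which is a contradiction. ∎

*Proof of Theorem 1.2.* The continuum $X$ of Example 5.2 has the shape of $S^{m+1}$. By Lemma 5.1, every compactum joined to $S^{m+1}$ by a finite chain of Vietoris maps has property (N). By Proposition 5.3, $X$ does not. ∎

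**Remark.** The continuum $X$ is a countable union of compact polyhedra and has finite shape dimension. So these two conditions cannot replace finite dimension in Theorem 1.1, even when the other space is a sphere.
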